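\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Ap}{Ap}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
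\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title[Smoothability of powers of quadrics and determinants]{On the smoothability of the apolar algebras of powers of quadrics and determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Coppersmith--Winograd tensor is the multiplication tensor of the apolar algebra of a quadric. We prove that the apolar algebra of every power of a quadric, in any number of variables, is smoothable, so its multiplication tensor also has minimal border rank. The same holds for every polynomial in two quadrics in disjoint sets of variables. In contrast, for every power of a determinant, symmetric determinant or Pfaffian of degree at least three, and of the Cartan cubic, the apolar algebra lies only on elementary components of the Hilbert scheme. The results on powers are part of a classification: the finite algebra attached to an ample line bundle on a cominuscule variety is smoothable if and only if the variety is a projective space or a quadric.
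\end{abstract}

\keywords{smoothable algebra, Hilbert scheme of points, minimal border rank, commuting matrices, cominuscule variety, MSC 14C05, 15A69, 17B56}
\maketitle

\section{Introduction}

Coppersmith and Winograd \cite{CW} based their bound on the exponent of matrix multiplication on a tensor of minimal border rank. Their tensor is the multiplication table of $\Ap(q)$, the apolar algebra of a nondegenerate quadric $q$. By a theorem of Bl\"aser and Lysikov \cite{BL}, a finite commutative algebra has minimal border rank exactly when it is \emph{smoothable}, that is, a limit of coordinate rings of distinct points. Deciding which algebras are smoothable is an old problem on the Hilbert scheme of points, and it is hard even for algebras with many symmetries; see \cite{Jopen} for a survey.

Flavi, Jelisiejew and Micha{\l}ek \cite{FJM} took up this problem for the apolar algebras of the powers $f^t$ of a polynomial. They proved that smoothability passes from $\Ap(f)$ to $\Ap(f^t)$ for a class of polynomials that they call encompassing, and that it does not do so in general. A form of degree at least two is never encompassing, so their theorem leaves open the first case, that of the quadric itself.

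In this article we decide that case, together with the other norm forms of simple Jordan algebras. Let $N$ be a nondegenerate quadric, the determinant of a generic or generic symmetric matrix, the Pfaffian, or the Cartan cubic. We prove that for every $t\geq 1$,
\[
\Ap(N^t)\ \text{is smoothable}\quad\Longleftrightarrow\quad \deg N\leq 2.
\]
For $N=q$ this gives a family of tensors of minimal border rank, indexed by $t$ and the number of variables, whose members with $t=1$ are the Coppersmith--Winograd tensors.

Both directions use symmetry. For quadrics we break the orthogonal symmetry one variable at a time, and at each step the scheme separates into pieces of the same kind. For the other forms we regard the algebra as an irreducible module of a simple Lie algebra, and show by a weight computation that no separation is possible.

\subsection*{Overview}
In \S\ref{defsect} we recall the facts on smoothability that we use. In \S\ref{splitsect} we prove a splitting lemma and deduce a criterion for adding a variable to a polynomial without losing smoothability. In \S\ref{quadsect} we apply it to polynomials in two quadrics (Theorem \ref{quadthm}). In \S\ref{nilsect} we prove a rigidity theorem for abelian nilradicals in an arbitrary irreducible representation (Theorem \ref{rigidthm}). The classification is in \S\ref{classsect} (Theorem \ref{classthm} and Corollary \ref{normcor}), and its consequences for border rank are in \S\ref{brsect}.

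\subsection*{Notation}
We work over $\CC$. Apart from Lie and Jordan algebras, all algebras are commutative, associative and unital. The ring $S=\CC[\partial_1,\dots,\partial_m]$ acts on $\CC[x_1,\dots,x_m]$ by differentiation. For a polynomial $f$, not necessarily homogeneous, $f^\perp\subset S$ is its annihilator and $\Ap(f)=S/f^\perp$. As an $S$-module, $\Ap(f)$ is isomorphic to the space $Sf$ of all derivatives of $f$, and it is a local algebra when $f\neq0$. We write
\[
q_m=x_1^2+\dots+x_m^2,\qquad \Delta_m=\partial_1^2+\dots+\partial_m^2 .
\]

\section{Smoothable algebras}\label{defsect}

Let $\Hilb_d(\Aff^m)$ be the Hilbert scheme of ideals of codimension $d$ in $S$.

\begin{definition}
An algebra $S/I$ of dimension $d$ is \emph{smoothable} if $I$ lies in the closure of the set of radical ideals in $\Hilb_d(\Aff^m)$. An irreducible component of $\Hilb_d(\Aff^m)$ is \emph{elementary} if every scheme in it is supported at one point.
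\end{definition}

Smoothability depends only on the algebra and not on its presentation \cite[Thm.~3.16]{BJ}. A limit of smoothable algebras in the Hilbert scheme is smoothable, and so is a finite product of smoothable algebras. Finite quotients of $S$ by monomial ideals are smoothable; see \cite{CEVV}. We count the zero ring as smoothable.

We will pass between ideals and commuting matrices. If commuting operators $A_1,\dots,A_m$ on $\CC^d$ have a cyclic vector, its annihilator $I$ is a point of $\Hilb_d(\Aff^m)$, and $S/I$ is isomorphic to the algebra generated by the $A_i$. Conversely, a monomial basis of $S/I$ remains a basis of $S/I'$ for $I'$ near $I$, and in this basis the matrices of multiplication by the variables depend continuously on $I'$.

\section{The splitting lemma}\label{splitsect}

All our smoothings come from the following lemma. It uses a device familiar from the study of commuting matrices (see, e.g., \cite{Gur}): one operator is moved along a line in the commutant of the others.

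\begin{lemma}[Splitting lemma]\label{splitlem}
Let $R=S[\beta]/I$ be a finite algebra, where $\beta$ is one more variable. Suppose that
\[
R\simeq S/J_1\oplus\dots\oplus S/J_k\quad\text{as $S$-modules},
\]
where each $S/J_a$ is a nonzero local algebra. Then $R$ is a limit, in the Hilbert scheme of $\Aff^{m+1}$, of algebras isomorphic to $S/J_1\times\dots\times S/J_k$. In particular, $R$ is smoothable if every $S/J_a$ is.
\end{lemma}

\begin{proof}
Let $A_1,\dots,A_m,B\in\End(R)$ be the operators of multiplication by $\partial_1,\dots,\partial_m,\beta$. Let $D$ act as the scalar $a$ on the $a$-th summand. Since $D$ is $S$-linear, $B_\epsilon=B+\epsilon D$ commutes with all the $A_i$.

The vector $1\in R$ is cyclic for $(A_1,\dots,A_m,B_\epsilon)$ when $\epsilon=0$, and hence for all $\epsilon$ in a Zariski open set $U\ni 0$. The resulting surjection $S[\beta]\otimes\cO_U\to R\otimes\cO_U$ defines a morphism from $U$ to the Hilbert scheme. It sends $0$ to $R$, and $\epsilon$ to an algebra isomorphic to the algebra $R_\epsilon\subset\End(R)$ generated by the $A_i$ and $B_\epsilon$.

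The operators with fewer than $k$ distinct eigenvalues form a Zariski closed set that does not contain $D$. This set meets the line $D+\CC B$ in finitely many points. Thus, for all but finitely many $\epsilon$, the operator $B_\epsilon=\epsilon(D+\epsilon^{-1}B)$ has at least $k$ distinct eigenvalues. Fix such an $\epsilon\in U$.

The generalized eigenspaces of $B_\epsilon$ decompose $R$ as an $S$-module. Each $S/J_a$ is indecomposable, because it is local. By the Krull--Schmidt theorem there are exactly $k$ generalized eigenspaces $M_1,\dots,M_k$, and after renumbering $M_a\simeq S/J_a$. The projections onto the $M_a$ are polynomials in $B_\epsilon$, so $R_\epsilon$ is the product of its images in the algebras $\End(M_a)$. Every $S$-linear endomorphism of $S/J_a$ is multiplication by an element of $S$. Hence the image of $R_\epsilon$ in $\End(M_a)$ is $S/J_a$.
\end{proof}

\subsection{Adding a variable}
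The hypothesis of the lemma holds for a large class of apolar algebras.

\begin{definition}
Let $f\in\CC[x_1,\dots,x_m]$, and let $\theta\in S$ have zero constant term. The pair $(f,\theta)$ is \emph{admissible} if $\Ap(\theta^kf)$ is smoothable for every $k\geq0$. An \emph{extension} of $(f,\theta)$ is a polynomial in one more variable $y$ of the form
\begin{equation}\label{extension}
F=\sum_{i=0}^{h-1}\frac{y^i}{i!}\,p_i(\theta)f,\qquad p_0,\dots,p_{h-1}\in\CC[T].
\end{equation}
\end{definition}

\begin{proposition}\label{extprop}
Let $F$ be an extension of $(f,\theta)$.
\begin{enumerate}
\item As an $S$-module, $\Ap(F)$ is a direct sum of modules of the form $\Ap(\theta^kf)$.
\item If $(f,\theta)$ is admissible, then so is $(F,\theta')$ for every polynomial $\theta'$ in $\theta$ and $\partial_y$ with zero constant term. In particular, $\Ap(F)$ is then smoothable.
\end{enumerate}
\end{proposition}

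\begin{proof}
Put $p_i=0$ for $i\geq h$. Every derivative of $F$ has the form
\[
\sum_{i=0}^{h-1}u_i\,\partial_y^iF=\sum_{j=0}^{h-1}\frac{y^j}{j!}\sum_{i=0}^{h-1}p_{i+j}(\theta)\,u_if,\qquad u_i\in S .
\]
So, as an $S$-module, $\Ap(F)$ is isomorphic to the image of
\[
H(\theta)\colon (Sf)^{\oplus h}\to(Sf)^{\oplus h},\qquad H=(p_{i+j})_{0\leq i,j<h}.
\]
Take the Smith normal form of $H$ over $\CC[[T]]$. This gives $H=UDU'$, where $U,U'$ are invertible and $D$ is diagonal, each diagonal entry being zero or a power of $T$. The operator $\theta$ is nilpotent on $Sf$, so $U(\theta)$ and $U'(\theta)$ are well defined $S$-linear automorphisms of $(Sf)^{\oplus h}$. The image of $H(\theta)$ is therefore isomorphic to that of $D(\theta)$, which is a direct sum of modules $S\theta^kf$. This proves (1).

If $(f,\theta)$ is admissible, then (1) and Lemma \ref{splitlem} show that every extension of $(f,\theta)$ has a smoothable apolar algebra. The extensions form a vector space that is stable under $\theta$ and $\partial_y$. Hence each $(\theta')^kF$ is an extension, which proves (2).
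\end{proof}

\begin{remark}
The closest earlier construction is that of ray families \cite[\S5.2]{Jthesis}, \cite{CJN}. These split the apolar algebra of $f+y^e\theta f$ under the hypothesis $\theta^2f=0$. Proposition \ref{extprop} puts no condition on the order of nilpotency of $\theta$ or on the $p_i$. We need this generality, since $\Delta_m^2q_m^t\neq0$ for $t\geq2$.
\end{remark}

\begin{example}[The Coppersmith--Winograd algebra]
Take $f=q_m$ and $\theta=\Delta_m/m$, so that $\theta f=2$. Then $q_{m+1}=f+\frac{y^2}{2}\theta f$, and
\[
H=\begin{pmatrix}1&0&T\\0&T&0\\T&0&0\end{pmatrix}
\]
has invariant factors $1,T,T^2$. Since $\theta^2f=0$, the algebra $\Ap(q_{m+1})$ is a limit of algebras $\Ap(q_m)\times\CC$. Thus for $t=1$ our method splits off one reduced point at a time.
\end{example}

\section{Polynomials in two quadrics}\label{quadsect}

\begin{theorem}\label{quadthm}
Let $a\geq1$ and $b\geq0$, and let $G$ be any polynomial in two variables. Then the apolar algebra of
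\[
G(x_1^2+\dots+x_a^2,\ y_1^2+\dots+y_b^2)
\]
is smoothable. In particular, $\Ap(q_m^t)$ is smoothable for all $m$ and $t$.
\end{theorem}

\begin{remark}\label{lengthrem}
All catalecticant maps of $q_m^t$ have maximal rank \cite{Rez}, so
\begin{equation}\label{length}
\dim\Ap(q_m^t)=\binom{m+t}{t}+\binom{m+t-1}{t-1}.
\end{equation}
For $m\geq2$ its apolar ideal is generated by the harmonic forms of degree $t+1$ \cite{Fla}. Smoothability was known for $t=1$ \cite{CW,BL}, and for $m\leq3$, where every Gorenstein algebra is smoothable \cite{Kle}. We know of no earlier general result for $m\geq4$ and $t\geq2$. The smallest of these algebras has dimension $20$, beyond the range in which all Gorenstein algebras are known to be smoothable \cite{CJN}.
\end{remark}

\begin{remark}
The theorem is not a consequence of the Hilbert function. A general form of degree $2t$ has the same Hilbert function as $q_m^t$. For fixed $t\geq2$ such forms depend on about $m^{2t}/(2t)!$ parameters, while the smoothable component has dimension $O(m^{t+1})$. So for large $m$ their apolar algebras are not smoothable.
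\end{remark}

\begin{proof}[Proof of Theorem \ref{quadthm}]
We will use the identity
\begin{equation}\label{laplace}
\Delta_m\,q_m^k=2k(2k+m-2)\,q_m^{k-1},
\end{equation}
whose coefficient is nonzero for all $k,m\geq1$.

We first show, by induction on $m$, that $(q_m^t,\Delta_m)$ is admissible. For $m=1$ all the algebras involved are monomial. For the inductive step write
\[
q_{m+1}^t=\sum_{k=0}^t\binom tk y^{2k}q_m^{t-k}.
\]
By \eqref{laplace}, $q_m^{t-k}$ is a multiple of $\Delta_m^kq_m^t$. So $q_{m+1}^t$ is an extension of $(q_m^t,\Delta_m)$, and Proposition \ref{extprop} applies with $\theta'=\Delta_m+\partial_y^2=\Delta_{m+1}$.

Now let $g(x,y)$ be the polynomial in the theorem, and let $\Delta_y=\partial_{y_1}^2+\dots+\partial_{y_b}^2$. As in \cite{FJM}, we may add a variable without changing the apolar algebra. Put
\[
F=\exp(z\Delta_y)\,g .
\]
Then
\begin{equation}\label{heat}
\partial_zF=\Delta_yF .
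\end{equation}
An operator not involving $\partial_z$ kills $F$ if and only if it kills $g$. Together with \eqref{heat}, this gives $\Ap(F)\simeq\Ap(g)$.

For $0\leq j\leq b$ put
\[
F_j=F|_{y_{j+1}=\dots=y_b=0},\qquad \theta_j=\partial_z-\partial_{y_1}^2-\dots-\partial_{y_j}^2 .
\]
We claim that each $(F_j,\theta_j)$ is admissible. Since $F_b=F$, this will finish the proof.

The polynomial $F_0$ lies in $\CC[q_a,z]$. By \eqref{laplace} it is an extension of $(q_a^t,\Delta_a)$ for large $t$, with $z$ as the new variable. So $(F_0,\partial_z)$ is admissible.

Let $j\geq1$, and put $c=b-j+1$ and $\rho=y_j^2+\dots+y_b^2$. Since $F$ is invariant under the orthogonal group of the last $c$ variables, we can write
\[
F=\sum_k\rho^kE_k,\qquad E_k\in\CC[x,z,y_1,\dots,y_{j-1}],\qquad E_0=F_{j-1}.
\]
Equation \eqref{heat} says that $(\partial_{y_j}^2+\dots+\partial_{y_b}^2)F=\theta_{j-1}F$. Comparing coefficients of $\rho^{k-1}$ with the help of \eqref{laplace}, we get
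\[
2k(2k+c-2)\,E_k=\theta_{j-1}E_{k-1}\qquad(k\geq1).
\]
Thus $E_k$ is a multiple of $\theta_{j-1}^kF_{j-1}$, and $F_j=\sum_ky_j^{2k}E_k$ is an extension of $(F_{j-1},\theta_{j-1})$. As $\theta_j=\theta_{j-1}-\partial_{y_j}^2$, the claim follows from Proposition \ref{extprop} by induction on $j$.
\end{proof}

\section{Deformations of abelian nilradicals}\label{nilsect}

\subsection{Cominuscule gradings}
Let $\fg$ be a simple Lie algebra and $\alpha$ a simple root that has coefficient one in the highest root. Let $Z$ be the element of the Cartan subalgebra on which $\alpha$ is $1$ and the other simple roots vanish. Its eigenspaces give a grading
\[
\fg=\fg_{-1}\oplus\fg_0\oplus\fg_1 ,
\]
and $\fn=\fg_1$ is abelian. The corresponding homogeneous space $X=G/P_\alpha$ is called a \emph{cominuscule variety}.

Write $\omega_\gamma$ for the fundamental weight of a simple root $\gamma$. The numbers $\omega_\gamma(Z)$ are entries of the inverse Cartan matrix, so they are all positive. The one that matters is the diagonal entry
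\[
c(X)=\omega_\alpha(Z).
\]
Its values are as follows.
\[
\begin{array}{l|l|l|c}
\fg & X & \fn & c(X)\\ \hline
\fsl_{k+l} & \text{Grassmannian } G(k,k+l) & \CC^k\otimes\CC^l & kl/(k+l)\\
\fso_{m+2} & \text{quadric} & \CC^m & 1\\
\fsp_{2n} & \text{Lagrangian Grassmannian} & S^2\CC^n & n/2\\
\fso_{2n} & \text{spinor variety} & \Lambda^2\CC^n & n/4\\
\mathfrak e_6 & \text{Cayley plane} & \CC^{16} & 4/3\\
\mathfrak e_7 & \text{Freudenthal variety} & \CC^{27} & 3/2
\end{array}
\]
The Grassmannian $G(2,4)$, the Lagrangian Grassmannian with $n=2$ and the spinor variety with $n=4$ are quadrics, and the smaller members of these three series are projective spaces. Hence
\begin{equation}\label{dichotomy}
c(X)\leq1\quad\Longleftrightarrow\quad X\text{ is a projective space or a quadric}.
\end{equation}

We need the degree one case of Kostant's theorem \cite[Thm.~5.14]{Kos}. It says that if $V_\mu$ is the irreducible $\fg$-module of highest weight $\mu=\sum_\gamma\mu_\gamma\omega_\gamma$, then $H^1(\fn,V_\mu)$ is the irreducible $\fg_0$-module of highest weight
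\begin{equation}\label{kostant}
\mu-(\mu_\alpha+1)\alpha .
\end{equation}

\begin{lemma}\label{weightlem}
Suppose $c(X)>1$, and let $V$ be a finite dimensional irreducible $\fg$-module. Then all eigenvalues of $Z$ on $H^1(\fn,\fsl(V))$ are nonnegative.
\end{lemma}

\begin{proof}
Let $V_\mu$ be a summand of $\fsl(V)$. By Schur's lemma $\mu\neq0$, so
\[
\mu(Z)-\mu_\alpha=(c(X)-1)\mu_\alpha+\sum_{\gamma\neq\alpha}\mu_\gamma\,\omega_\gamma(Z)>0 .
\]
The weight $\mu$ is a difference of two weights of $V$, so it lies in the root lattice and the left side is an integer. It is therefore at least one. By \eqref{kostant}, $Z$ acts on $H^1(\fn,V_\mu)$ by $\mu(Z)-\mu_\alpha-1\geq0$.
\end{proof}

\subsection{Rigidity of the spectrum}
Call a linear map $\phi\colon\fn\to\End(V)$ \emph{commuting} if its values commute with each other.

\begin{theorem}\label{rigidthm}
Suppose $X$ is neither a projective space nor a quadric. Let $V$ be a finite dimensional irreducible $\fg$-module, and let $\iota\colon\fn\to\End(V)$ be the action of $\fn$. If $\phi$ is a commuting map sufficiently close to $\iota$, then every $\phi(\xi)$, $\xi\in\fn$, has only one eigenvalue.
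\end{theorem}

\begin{remark}
The principle that a graded algebra with no nontrivial tangent vectors of negative weight cannot be split goes back to Iarrobino and Emsalem \cite{IE}. It was established in general by Jelisiejew \cite{Jelem}, and for modules by Jelisiejew and \v Sivic \cite{JS}. We include a direct argument for the case at hand. Kostant's theorem is also a standard tool in other rigidity problems for homogeneous varieties; see, e.g., \cite{LR}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{rigidthm}]
After subtracting scalars we may assume that $\phi$ lies in $L=\Hom(\fn,\fsl(V))$. We must then show that its values are nilpotent.

The eigenvalues of $Z$ on $V$ differ by integers. After a shift they define a $\mathbb Z$-grading of $V$, and hence a grading $\fsl(V)=\bigoplus_kE_k$. For $\phi\in L$ let $\phi_k$ be its component in $\Hom(\fn,E_k)$, and let $\CC^*$ act on $L$ by
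\[
s\cdot\phi=\sum_ks^{k-1}\phi_k .
\]
The weights of this action are the eigenvalues of $Z$ on $L=\fn^*\otimes\fsl(V)$. The action is a conjugation followed by a rescaling, so it preserves the scheme $\cC\subset L$ of commuting maps. It fixes $\iota$, since $\iota=\iota_1$.

The Zariski tangent space of $\cC$ at $\iota$ is given by the equations
\[
[\iota(\xi),\phi(\eta)]-[\iota(\eta),\phi(\xi)]=0\qquad(\xi,\eta\in\fn).
\]
As $\fn$ is abelian, this is the space $Z^1$ of $1$-cocycles of $\fn$ with values in $\fsl(V)$. The tangent space to the $SL(V)$-orbit of $\iota$ is the space $B^1$ of coboundaries. Choose a $\CC^*$-stable complement $W$ to $B^1$ in $L$, and let
\[
Y=\cC\cap(\iota+W)
\]
be the scheme-theoretic intersection. The map $SL(V)\times W\to L$ given by $(g,w)\mapsto g(\iota+w)g^{-1}$ is a submersion at $(\Id,0)$. So every point of $\cC$ close to $\iota$ is conjugate to a point of $Y$ close to $\iota$, and it suffices to treat such points.

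The scheme $Y$ is $\CC^*$-stable, and
\[
T_\iota Y=Z^1\cap W\simeq H^1(\fn,\fsl(V)).
\]
By \eqref{dichotomy} and Lemma \ref{weightlem}, this space has only nonnegative weights. Let $\fm\subset\CC[Y]$ be the ideal of $\iota$. Then $\fm/\fm^2$ has only nonpositive weights, and the same follows for $\CC[Y]/\fm^e$ for every $e$.

A linear coordinate on $W$ dual to a vector of negative weight has positive weight. Its restriction to $Y$ therefore lies in $\fm^e$ for every $e$. By Krull's intersection theorem it vanishes on a neighborhood of $\iota$ in $Y$. Consequently the points $\phi\in Y$ near $\iota$ satisfy $\phi_k=0$ for all $k\leq0$. Their values strictly raise the degree in $V$, so they are nilpotent.
\end{proof}

\section{The classification}\label{classsect}

For $t\geq1$ let $V_t$ be the irreducible $\fg$-module of lowest weight $-t\omega_\alpha$, and let $v_t$ be a lowest weight vector. Up to duality, $V_t$ is the space of sections of $\cO_X(t)$. The line $\CC v_t$ is stable under $\fg_{-1}\oplus\fg_0$, so $V_t=\Sym(\fn)\,v_t$ by the Poincar\'e--Birkhoff--Witt theorem.

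\begin{definition}
The \emph{algebra of $(X,\cO_X(t))$} is $A_t(X)=\Sym(\fn)/\Ann(v_t)$.
\end{definition}

It is a local algebra, isomorphic to $V_t$ as a $\Sym(\fn)$-module. For $X=\PP^m$ it is the quotient of a polynomial ring in $m$ variables by the $(t+1)$-st power of the ideal of the origin.

\subsection{Powers of norm forms}
Suppose that $V_1$ is self-dual. Then the top eigenspace of $Z$ in $V_1$ is a line. Let $v^*\in V_1^*$ be a nonzero linear form that vanishes on the other eigenspaces, and put
\[
N(\xi)=\langle v^*,\exp(\xi)v_1\rangle,\qquad\xi\in\fn .
\]
The map $\xi\mapsto\exp(\xi)v_1$ is the usual parametrization of the big cell of $X$, for instance by minors or sub-Pfaffians, and $N$ is its last coordinate. Up to a scalar one obtains the following forms; see \cite{LM} for the last line.
\[
\begin{array}{l|l|c}
X & N & \deg N\\ \hline
\text{quadric of dimension } m & q_m & 2\\
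G(n,2n) & \text{determinant of size } n & n\\
\text{Lagrangian Grassmannian of }\fsp_{2n} & \text{symmetric determinant of size } n & n\\
\text{spinor variety of }\fso_{4n} & \text{Pfaffian of size } 2n & n\\
\text{Freudenthal variety} & \text{Cartan cubic} & 3
\end{array}
\]
We call these the \emph{norm forms}. In every line of the table $c(X)=\frac12\deg N$.

The following description is standard. We include the short proof.

\begin{proposition}\label{normprop}
In these cases $A_t(X)\simeq\Ap(N^t)$.
\end{proposition}

\begin{proof}
Realize $V_t$ as the submodule of $V_1^{\otimes t}$ generated by $v_t=v_1^{\otimes t}$, and let $v_t^*$ be the restriction of $(v^*)^{\otimes t}$ to it. Then $\langle v_t^*,\exp(\xi)v_t\rangle=N(\xi)^t$, and in particular $v_t^*\neq0$. The line $\CC v_t^*$ is stable under $\fg_{-1}\oplus\fg_0$, so $V_t^*=\Sym(\fn)\,v_t^*$.

Regard $u\in\Sym(\fn)$ as a differential operator on $\fn$ with constant coefficients. Since $\fn$ is abelian,
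\[
(uN^t)(\xi)=\langle v_t^*,\exp(\xi)\,uv_t\rangle .
\]
This vanishes for all $\xi$ exactly when $uv_t$ pairs to zero with $\Sym(\fn)\,v_t^*=V_t^*$, that is, when $uv_t=0$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{classthm}
Let $X$ be a cominuscule variety and $t\geq1$. Then $A_t(X)$ is smoothable if and only if $X$ is a projective space or a quadric. In all other cases, every component of the Hilbert scheme that contains $A_t(X)$ is elementary.
\end{theorem}

\begin{proof}
For a projective space the algebra is monomial. For a quadric, apply Proposition \ref{normprop} and Theorem \ref{quadthm}.

In the remaining cases, the multiplication operators of $A_t(X)$ are given by the action of $\fn$ on $V_t$. By \S\ref{defsect} and Theorem \ref{rigidthm}, every scheme in a Euclidean neighborhood of $A_t(X)$ in the Hilbert scheme is supported at one point. This neighborhood meets each component through $A_t(X)$ in a Zariski dense set, and being supported at one point is a closed condition. So all these components are elementary. Since $\dim V_t>1$, none of them is the smoothable component.
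\end{proof}

With Proposition \ref{normprop} and \eqref{dichotomy} we obtain:

\begin{corollary}\label{normcor}
Let $N$ be a norm form and $t\geq1$. Then $\Ap(N^t)$ is smoothable if and only if $\deg N\leq2$.
\end{corollary}

\begin{example}
The powers of the symmetric $3\times3$ determinant give Gorenstein algebras in six variables, of socle degrees $3,6,9,\dots$ and dimensions $14,84,330,\dots$. Each lies only on elementary components. The first has the Hilbert function $(1,6,6,1)$ of the classical nonsmoothable Gorenstein algebras of Iarrobino and Emsalem.
\end{example}

\begin{remark}
For the modules $V_t$, Theorem \ref{quadthm} shows that the hypothesis of Theorem \ref{rigidthm} cannot be weakened. We have not decided whether the nilradical $\CC^m\subset\fso_{m+2}$ acts as a limit of simultaneously diagonalizable operators on \emph{every} irreducible module. The other modules are not cyclic, and Lemma \ref{splitlem} does not apply to them.
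\end{remark}

\section{Consequences for border rank}\label{brsect}

The \emph{border rank} of a tensor is the least $r$ such that it is a limit of sums of $r$ tensors of rank one. By \cite{BL}, the multiplication tensor in $A^*\otimes A^*\otimes A$ of a finite algebra $A$ has border rank at least $\dim A$, with equality if and only if $A$ is smoothable. Theorem \ref{quadthm}, formula \eqref{length} and Theorem \ref{classthm} therefore give:

\begin{corollary}
For all $m,t\geq1$, the multiplication tensor of $\Ap(q_m^t)$ has the minimal possible border rank,
\[
\binom{m+t}{t}+\binom{m+t-1}{t-1}.
\]
If $X$ is a cominuscule variety other than a projective space or a quadric, then no $A_t(X)$ has minimal border rank.
\end{corollary}

The negative statement extends to all representations.

\begin{corollary}
Let $X$ be as in Theorem \ref{rigidthm}, and let $V$ be a nontrivial finite dimensional irreducible $\fg$-module. Then the bilinear map
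\[
(\CC\oplus\fn)\times V\to V,\qquad \bigl((\lambda,\xi),v\bigr)\mapsto\lambda v+\xi v,
\]
has border rank greater than $\dim V$.
\end{corollary}

\begin{proof}
Let $\xi_1,\dots,\xi_m$ be a basis of $\fn$. If the border rank were at most $\dim V$, then $(\Id,\iota(\xi_1),\dots,\iota(\xi_m))$ would be a limit of tuples $(M_0,\dots,M_m)$ with $M_i=PD_iQ$, where $P,Q$ are square and the $D_i$ are diagonal. Near the limit $M_0$ is invertible. The operators $M_0^{-1}M_i=Q^{-1}D_0^{-1}D_iQ$ commute, are diagonalizable, and tend to $\iota(\xi_i)$. By Theorem \ref{rigidthm} they are eventually scalar. This is impossible, as the $\iota(\xi_i)$ are nonzero and nilpotent.
\end{proof}

Finally we turn to forms, for which border rank is defined using powers of linear forms. The \emph{cactus rank} of a form $F$ of degree $d$ is the least length of a finite projective scheme $\Gamma$ whose ideal lies in $F^\perp$. Equivalently, $F$ lies in the span of the $d$-th Veronese image of $\Gamma$. We use three known facts:
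\begin{itemize}
\item both ranks are at least $\dim\Ap(F)_j$ for every $j$ \cite{IK};
\item if $\Gamma$ can be chosen smoothable of length $r$, then $F$ has border rank at most $r$ \cite{IK};
\item conversely, if $F$ has border rank at most $r\leq d+1$, then $\Gamma$ can be chosen smoothable of length at most $r$ \cite[Prop.~2.5]{BB}.
\end{itemize}

\begin{corollary}
Let $N$ be a norm form, let $r=\dim\Ap(N^t)$, and let $F=x_0^eN^t$, where $x_0$ is a new variable and $e\geq r$. Then $F$ has cactus rank $r$. Its border rank is $r$ if $\deg N\leq2$, and is greater than $r$ otherwise.
\end{corollary}

\begin{proof}
Put $s=\deg N^t$, so that $s+1\leq r\leq e$. Let $J$ be the ideal generated by $(N^t)^\perp$ in $S[\partial_0]$. It is the ideal of a projective scheme $\Gamma_0\simeq\Spec\Ap(N^t)$, and it is generated in degrees at most $s+1$. We have $F^\perp=J+(\partial_0^{e+1})$. Hence $F^\perp_e=J_e$, and this space has codimension $r$ among the forms of degree $e$. So the cactus rank is $r$. The border rank is at least $r$, with equality if $\Gamma_0$ is smoothable.

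Conversely, suppose the border rank is $r$. Choose a smoothable $\Gamma$ of length at most $r$ with $I(\Gamma)\subset F^\perp$. The space $I(\Gamma)_e\subset J_e$ has codimension at most the length of $\Gamma$. So $I(\Gamma)_e=J_e$ and $\Gamma$ has length $r$. Since $J_e$ cuts out $\Gamma_0$, we get $\Gamma=\Gamma_0$. Thus the border rank is $r$ exactly when $\Ap(N^t)$ is smoothable, and Corollary \ref{normcor} applies.
\end{proof}

\end{document}
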